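# Self-Similar Collapse of the Second Kind for a Perfect Fluid with a Cosmological Constant in Spacetimes with Toroidal Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Self-similar collapse of a perfect fluid with toroidal symmetry and $p=k\rho$, $0<k<1$, is studied for an arbitrary scaling exponent $\alpha$ of the area radius. No solution of the first kind ($\alpha=0$) develops from regular data. For the second kind, the problem reduces to a first-order master equation,
$$
k\frac{dV}{d\chi}=k^2-V^2+\frac{\beta\nu\,(k-V^2)(k-y)^2}{P(y)},\qquad y=V\tanh\chi ,
$$
where $\beta,\nu$ are constants and $P$ is quadratic. It is proved that globally regular solutions other than the flat Friedmann one exist if and only if $k<1/9$. Their exponents fill an interval, and at its lower end the solution is unique and analytic. For every value of the cosmological constant, this solution is the asymptotic form of an exact smooth collapse.

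## I. Introduction

Self-similar solutions are natural candidates for the last stage of gravitational collapse [1]. For a spherical fluid, Ori and Piran [2] found numerically that the regular ones come in bands, with only a discrete set analytic at the sonic point. Guo, Hadžić and Jang [3] proved that an analytic inhomogeneous one exists when the sound speed is small.

Benesh and Wang [4] considered a fluid with $p=k\rho$, a cosmological constant $\Lambda$, and toroidal symmetry. They reduced the self-similar limits of the first kind, in Barenblatt's sense [5], to an equation
$$
2{\cal F}(q)\,q''/q'-{\cal G}(q)\,q'=4/\xi , \tag{1.1}
$$
and they solved and interpreted the cases $k=0$ and $k=-1/3$. Equation (1.1) is linear in $\xi q'$ regarded as a function of $q$, so it is integrable by quadratures. This agrees with the older work of Shikin [6] on plane symmetry, whose results we quote from [7].

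Let the area radius scale with exponent $\alpha$ under the homothety. Shikin found the general solution for $\alpha=0$, which is the case of [4], and for $\alpha=2/3$. He also studied $0<\alpha<2/3$ qualitatively. Nilsson and Uggla [7] analysed the remaining exponents where the homothetic orbits are spacelike. Further results are in [8–10]. To our knowledge, it has not been determined for which $k$ and $\alpha$ a solution describes shock-free collapse from regular data, or whether such a solution survives when $\Lambda\ne0$.

In this paper we answer both questions. A solution is called *regular* if it is $C^1$ on the closed past light cone of the scaling origin. It is called *global* if, in addition, it nowhere breaks down with the metric and density finite. Precise definitions are in Sec. III. The flat Friedmann solution is global and has $\alpha=\alpha_F\equiv 2/[3(1+k)]$.

**Theorem 1.** *Let $0<k<1$.*

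*(i) Every regular self-similar solution has $\frac{1-k}{2(1+k)}\le\alpha<\frac23$, and all tori in its past light cone are trapped. In particular, no solution of the first kind is regular.*

*(ii) If $k\ge1/9$, the only global solution is the flat Friedmann solution.*

*(iii) If $k<1/9$, there is an exponent $\alpha_*(k)$ with*
$$
\frac{2(1-k)(1+3k)}{3+10k-9k^2}<\alpha_*<\alpha_F \tag{1.2}
$$
*such that a global non-Friedmann solution exists if and only if $\alpha_*\le\alpha<\alpha_F$. For $\alpha=\alpha_*$ it is unique up to rescalings, reflection symmetric and real analytic. This solution has complete Cauchy surfaces $\mathbb R\times T^2$, and every flow line off the central torus ends on a spacelike Kasner singularity.*

**Theorem 2.** *Let $0<k<1/9$ and $\Lambda\in\mathbb R$. Let $K$ be a compact interval of the similarity variable for the solution with $\alpha=\alpha_*$, containing its past light cone. The Einstein-fluid equations with cosmological constant $\Lambda$ have a smooth solution on $(0,t_0)\times K\times T^2$, for some $t_0>0$, whose rescaled metric coefficients and density differ from the self-similar ones by $O(t^{2-\delta})$ in $C^j(K)$ as $t\to0$, for all $j$ and all $\delta>0$.*

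Section II gives the field equations, and Sec. III the dimensional analysis and the proof of (i). In Sec. IV we derive the master equation and find the orbits that cross the sonic surfaces. Their geometry is studied in Sec. V, which completes Theorem 1. Theorem 2 is proved in Sec. VI, and Sec. VII concludes. The treatment of sonic points as equilibria follows [2, 10], and a shooting argument was used for the spherical problem in [3].

## II. The Field Equations

We write the metric as
$$
ds^2=(e^0)^2-(e^1)^2-R^2\left(d\theta^2+d\varphi^2\right). \tag{2.1}
$$
Let $u,n$ be the frame dual to $e^0,e^1$, with $u$ tangent to the flow lines. Define $A,H,U,W,M$ by
$$
[u,n]=Au-Hn,\qquad U=u\ln R,\qquad W=n\ln R,\qquad M=U^2-W^2 . \tag{2.2}
$$
With unit gravitational coupling, the Einstein-fluid equations take the plane-symmetric Misner–Sharp form [11],
$$
nU=W(H-U),\qquad uW=U(A-W), \tag{2.3}
$$
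$$
2\,nW=U^2+2HU-3W^2-\rho-\Lambda,\qquad 2\,uU=W^2+2AW-3U^2-p+\Lambda, \tag{2.4}
$$
$$
{\cal E}_0\equiv u\rho+(\rho+p)(H+2U)=0,\qquad {\cal E}_1\equiv np+(\rho+p)A=0 . \tag{2.5}
$$
The angular equation follows from the Bianchi identity wherever $dR\neq0$.

A torus is trapped when $M>0$. From Eqs. (2.3) and (2.4),
$$
nM=W(\Lambda+\rho-3M),\qquad \Delta\equiv uM-U(\Lambda-p-3M)=0 . \tag{2.6}
$$
Where $U>|W|$ we put $w=W/U=\tanh\chi$. There Eqs. (2.3) and (2.4) are equivalent to Eq. (2.6) together with
$$
n\chi=H+\frac U2\Big(1-\frac{\rho+\Lambda}{M}\Big),\qquad u\chi=A+\frac W2\Big(1+\frac{p-\Lambda}{M}\Big). \tag{2.7}
$$

Suppose only that Eq. (2.7) and the first of Eqs. (2.6) hold. Then $nU=W(H-U)$ and $uW=U(A-W)+W\Delta/(2M)$. Applying $[u,n]$ to $M$ gives the identity
$$
n\Delta=\Big[\frac{W(\Lambda+\rho)}{2M}-\frac92W-A\Big]\Delta+W{\cal E}_0+U{\cal E}_1 . \tag{2.8}
$$

Finally, when $\Lambda=0$, Eqs. (2.3) and (2.4) show that on a marginally trapped torus with $U\pm W=0$,
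$$
n(U\pm W)=\mp\rho/2,\qquad u(U\pm W)=-p/2 . \tag{2.9}
$$

## III. Dimensional Analysis

The cosmological constant supplies the dimensionless variable $\eta=t|\Lambda|^{1/2}$. Self-similarity of the first kind requires $R$ to have a finite nonzero limit as $\eta\to0$ at fixed similarity variable. However, $R$ enters the equations only through $d\ln R$. It may therefore behave like $\eta^\alpha$, with an exponent that dimensional analysis does not fix. This is self-similarity of the second kind in the sense of [5], which should not be confused with kinematic self-similarity.

In either case the limit solves the equations with $\Lambda=0$ and admits a vector field $X$ with
$$
{\cal L}_Xe^i=e^i,\qquad XR=\alpha R,\qquad X\rho=-2\rho . \tag{3.1}
$$
Write $X=a(u+Vn)$ with $a>0$. This excludes only points where $X$ is orthogonal to the flow. The forms $e^0/a$ and $(e^1-Ve^0)/a$ are invariant under $X$ and have constant contraction with it, so they are closed. Calling them $dt/t$ and $d\xi$, we obtain
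$$
ds^2=N^2\big[dt^2-(t\,d\xi+V\,dt)^2\big]-t^{2\alpha}S^2\left(d\theta^2+d\varphi^2\right),\qquad \rho=\frac{\Phi}{t^2}. \tag{3.2}
$$
Here $V,N,S,\Phi$ depend only on $\xi$, and
$$
a=tN,\qquad au=t\partial_t-V\partial_\xi,\qquad an=\partial_\xi .
$$
We take $t>0$ to decrease towards the future. Light rays orthogonal to the tori obey $t\,d\xi/dt=-V\pm1$, and sound rays obey $t\,d\xi/dt=-V\pm c$, where $c=\sqrt k$.

*Definitions.* A *solution* on an open interval $I$ has $V,N,S,\Phi,tU,tW\in C^1(I)$ and $N,S,\Phi>0$. It is *regular* if $I$ contains points $\xi_-<\xi_+$ with $V(\xi_\pm)=\pm1$ and $|V|<1$ between them. The region $\xi_-\le\xi\le\xi_+$ is then the past light cone of $t=0$. A regular solution is *global* if $I$ has no finite endpoint near which $V$, $\ln N$, $\ln S$ and $\ln\Phi$ are all bounded.

Put $Y=aU$, $h=aH$ and $\gamma=aA=N'/N$. By Eq. (2.5), $N\Phi^{k/(1+k)}$ is constant. The commutator and the relation $X\rho=-2\rho$ give
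$$
V'=1-h-V\gamma,\qquad k(h+2Y)+V\gamma=\frac{2k}{1+k}. \tag{3.3}
$$
The relations $XR=\alpha R$ and $XM=-2M$ give
$$
a(U+VW)=\alpha,\qquad (2-3\alpha)M=a\rho\,(kU-VW). \tag{3.4}
$$
Hence at every zero of $V$,
$$
V'=2\alpha-\kappa,\qquad \kappa\equiv\frac{1-k}{1+k}. \tag{3.5}
$$

A regular solution has a zero of $V$ with $V'\ge0$, so $\alpha\ge\kappa/2>0$. Equation (3.4) then gives $U\pm W>0$ at $\xi_\pm$. By Eq. (2.9), $U+W$ can pass through zero only downwards as $\xi$ increases, and $U-W$ only upwards. Thus $U>|W|$ on $[\xi_-,\xi_+]$. At $V=0$ we have $(2-3\alpha)M=k\alpha\rho>0$, so $\alpha<2/3$. This proves Theorem 1(i).

From now on $0<\alpha<2/3$. Since $X(U\pm W)=-(U\pm W)$, Eq. (2.9) also shows that $U\pm W$ can vanish only where $V=\mp k$. So $U>|W|$ persists in any region where $|V|\ge c$.

## IV. Self-Similar Solutions of the Second Kind

### A. The master equation

Let $U>|W|$ and put $y=Vw$. By Eq. (3.4),
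$$
-1<y<k,\qquad Y=\frac{\alpha}{1+y},\qquad B\equiv\frac{Y\rho}{2M}=\frac{2-3\alpha}{2(k-y)} . \tag{4.1}
$$
Equation (2.7) becomes
$$
h=\chi'-\tfrac12Y+B,\qquad \gamma=-V\chi'-w\left(\tfrac12Y+kB\right). \tag{4.2}
$$
Introduce
$$
\beta=\frac{\alpha}{\alpha_F}\in(0,1+k),\qquad \nu=\frac{1+3k}{3(1-k)}>k+\frac13,\qquad E=1+y-\beta ,
$$
and let a dot denote $\kappa^{-1}d/d\xi$. Inserting Eq. (4.2) into Eq. (3.3), we find
$$
(k-V^2)\dot\chi=Q(y),\qquad \dot V+(1-k)\dot\chi=G(y), \tag{4.3}
$$
$$
G=\frac{\beta\nu}{1+y}-\frac{E}{k-y},\qquad Q=\frac{P}{(1+y)(k-y)},\qquad P=\beta\nu y(k-y)-k(1+y)E . \tag{4.4}
$$
Since $kG=Q+\beta\nu(k-y)/(1+y)$, the quotient of Eqs. (4.3) is the master equation stated in the abstract. The system is invariant under the reflection $(\xi,V,\chi)\to(-\xi,-V,-\chi)$.

Conversely, every $C^1$ solution of Eq. (4.3) with $-1<y<k$ gives a solution of the field equations. Define $Y,\rho/M,h,\gamma$ by Eqs. (4.1) and (4.2), and integrate $N'/N=\gamma$ and $S'/S=wY$. Then Eqs. (2.7), (3.3) and (3.4) hold, and they imply
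$$
y'=\alpha w-(1+y)(\gamma+wh).
$$
This is the equation $nU=W(H-U)$, from which the first of Eqs. (2.6) follows. Equation (3.4) then gives $\Delta=0$. Now Eq. (2.8) gives $w{\cal E}_0+{\cal E}_1=0$, and Eq. (3.3) gives $k{\cal E}_0+V{\cal E}_1=0$. As $y\ne k$, both ${\cal E}_0$ and ${\cal E}_1$ vanish.

Equation (4.2) yields the following *breakdown criterion*. Suppose that near a finite endpoint of $I$, $V$ is bounded, $\chi$ is bounded and monotone, and $y$ stays in a compact subset of $(-1,k)$. Then $\ln N$, $\ln S$ and $\ln\Phi$ are bounded, so the solution is not global.

Multiplying the vector field (4.3) by $k(k-V^2)(1+y)(k-y)/\beta$ gives a polynomial system,
$$
\frac{dV}{d\tau}=(k^2-V^2)\frac P\beta+\nu(k-V^2)(k-y)^2,\qquad \frac{dw}{d\tau}=k(1-w^2)\frac P\beta . \tag{4.5}
$$
The parameter $\tau$ increases with $\xi$ for $|V|<c$ and decreases for $|V|>c$. The curve $y=k$ is invariant. We shall use three elementary facts, in which primes on $P,Q,G$ mean $d/dy$.

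- $P$ is a concave quadratic, negative at $y=-1$ and $y=k$, with $P(0)=k(\beta-1)$. Its roots in $(-1,k)$, if any, are denoted by $y_-\le y_+$.
- $G$ is decreasing, and it is positive wherever $Q\ge0$.
- At a root of $P$ with $V>c$, $\dot y=wG$ has the sign of $y$.

At a sonic point $V=c$, a solution must have $Q=0$. Taking difference quotients in Eq. (4.3) there gives
$$
-2c\,\dot V\dot\chi=Q'\dot y,\qquad \dot y=wG+(c-w)(1+cw)\dot\chi , \tag{4.6}
$$
where $w<c$. Up to positive factors, the Jacobian of Eq. (4.5) at this point has determinant $-GQ'$ and trace $Q'(c-w)(1+cw)-2cG$. It is therefore a sink when $Q'<0$.

Every regular solution contains an interval $[\xi_1,\xi_2]$ with $V(\xi_1)=-c$, $V(\xi_2)=c$ and $|V|<c$ inside. Moreover $\dot V(\xi_2)>0$. Indeed, if $\dot V(\xi_2)=0$, then $\dot\chi>0$ and $\dot y>0$ there, so $Q'=0$ by Eq. (4.6). Then $Q\le0$ everywhere, and $\dot\chi\le0$ on $(\xi_1,\xi_2)$, a contradiction.

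### B. Sonic points with $y>0$

**Lemma 1.** *If $y(\xi_2)>0$, the solution is not global.*

*Proof.* Let $(\xi_2,\xi_3)$ be the largest interval on which $V>c$. On it, $y$ can cross a positive root of $P$ only upwards. Also, Eq. (4.6) shows that $\dot y(\xi_2)\neq0$, and that $\dot y(\xi_2)>0$ if $Q'\ge0$.

**Case (a): $y>y_+$ somewhere.** From then on $y_+<y<k$ and $w$ increases, with $w<c$ and $V<k/w$. Follow this bounded orbit of Eq. (4.5) backwards in $\tau$.

If it remained in $V>c$, monotonicity of $w$ would force it to converge to the equilibrium $(c,y_+/c)$. When $y_-<y_+$ this is impossible, because that point is a sink. When $y_-=y_+$ it is impossible because $w$ started at $y_+/c$ and has increased since.

The orbit therefore reaches $V=c$ at finite $\tau$ and finite $\xi$, with $y_+<y<k$. There $Q\neq0$, so $I$ ends at or before this point. The breakdown criterion applies.

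**Case (b): $y<y_+$ throughout.** Then $y_-<y_+$. With $x=V^2-k$, Eq. (4.3) gives
$$
x\dot V=xG+(1-k)Q,\qquad xV\dot y=xE-P . \tag{4.7}
$$
If $\beta\le1$, then $y_-\ge0$ and $y$ stays above $y_-$. (For $y_-=0$ we use the invariance of $w=0$.) Hence $E\ge y>0$ and $0<P\le\nu kE$.

If $\beta>1$, then $y(\xi_2)=y_+>\beta-1$. We claim that on $(\xi_2,\xi_3)$,
$$
xE>ZP>0\quad\text{for some constant}\quad Z>Z_0\equiv\frac1{1+2\nu}=\frac{3(1-k)}{5+3k}. \tag{4.8}
$$
On the curve $xE=ZP$, Eq. (4.7) gives
$$
xV\,(xE-ZP)^{\displaystyle\cdot}=P\left\{[(1+2\nu)Z-1]\,x+Z\psi(y,Z)\right\}, \tag{4.9}
$$
$$
\psi=2k\nu+(1-Z)P'+2(kE+ZP)\,\frac{(1-k)/Z-1-y-\nu(k-y)}{(1+y)(k-y)} .
$$

We first show that $\psi(y,Z_0)>0$ whenever $0<y<k$, $E\ge0$ and $P\ge0$. At fixed $y$, the quantities $\psi,E,P$ are affine in $\beta$. It suffices to check the two extreme values of $\beta$, given by $E=0$ and $P=0$. With $\lambda=y/k$,
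$$
\frac{\psi}{2Z_0}\Big|_{E=0}=\nu\left\{\nu(3k-2y-y^2)+\tfrac23y-y^2\right\},
$$
$$
\frac{\psi}{2Z_0}\Big|_{P=0}=\frac{k\nu\beta}{(1+y)^2}\left\{3\nu+\left[\tfrac23+\nu\left(4k-\tfrac23\right)\right]\lambda-k\left[1+k+\nu(4+k)\right]\lambda^2\right\}.
$$
Both braces are concave in $y$ and positive at $y=0$. At $y=k$ they equal $k$ and $\frac23-k-k^2+\nu(\frac73-k^2)>1-k^2$, respectively. So both are positive.

Next we examine the start of the orbit. As $\xi\to\xi_2$, the ratio $xE/P$ tends to $Z_1=2cE\dot V/(P'\dot y)>0$. Dividing Eqs. (4.7) by $x$ and passing to the limit shows that $Z_1$ is a root of
$$
Z\psi(y_+,Z)=|P'|Z^2-bZ+d ,
$$
where, at $y=y_+$,
$$
d=\frac{2(1-k)\beta\nu y}{(1+y)^2},\qquad
b=\frac{k\beta\,[1-3\nu+\lambda(k+4\nu+k\nu)]}{1+y}\le\frac{\beta y(1+k)(1+\nu)}{1+y}.
$$
Since $d>0$, both roots are positive. The larger one is at least their harmonic mean,
$$
\frac{2d}b\ge\frac{(1-k)(1+3k)}{(1+k)^2}\ge1-k>Z_0 .
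$$
The quadratic is positive at $Z_0$, so both roots exceed $Z_0$.

Choose $Z\in(Z_0,Z_1)$ so close to $Z_0$ that $\psi(\cdot,Z)>0$ on $[\beta-1,y_+]$. Then Eq. (4.8) holds just after $\xi_2$. Since $P>0$ on $[\beta-1,y_+)$, it can first fail only at a point with $xE=ZP>0$, and Eq. (4.9) excludes this. The claim is proved.

For every $\beta$ we now have $y,E,Q>0$, so $\chi$ decreases and $\dot V\ge G(y_+)>0$. If the solution is global, the breakdown criterion forces $V\to\infty$. By Eq. (4.7),
$$
\frac{d\ln E}{d\ln V}=\frac{1-P/(xE)}{G+(1-k)Q/x}. \tag{4.10}
$$
For $\beta\le1$ we have $P/(xE)\le\nu k/x\to0$. For $\beta>1$, the right side is negative only where $E<P/x$, and there $G\to\nu$. As $1/Z-1<2\nu$, it exceeds $-2+\epsilon$ for large $V$ and some $\epsilon>0$. Hence $xE\to\infty$, and again $P/(xE)\to0$. Equation (4.10) then makes $E$ unbounded, which contradicts $y<k$. ∎

By Lemma 1 and its reflection, a global solution has $y\le0$ at both $\xi_1$ and $\xi_2$, that is,
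$$
w(\xi_1)\ge0\ge w(\xi_2). \tag{4.11}
$$

### C. $\alpha\ge\alpha_F$

If $\beta>1$, then $Q(0)>0$, so both inequalities in Eq. (4.11) are strict. But for $|V|<c$, $w$ can cross zero only upwards. Thus *there is no global solution with $\alpha>\alpha_F$*.

If $\beta=1$, then $w=0$ is invariant, $G(0)=\nu$ and $Q'(0)=\nu-1$. After a reflection we may assume $w\ge0$ on $[\xi_1,\xi_2]$. Then $w(\xi_2)=0$ and $\dot\chi(\xi_2)\le0$. Equation (4.6) reads $\dot\chi\,(2\dot V+\nu-1)=0$. The choice $\dot V=(1-\nu)/2<\nu$ would give $\dot\chi>0$, so $\dot\chi=0$ and $\dot V=\nu$ at $\xi_2$.

If $w\neq0$ on either side of $\xi_2$, then on that side
$$
\frac{d\ln|\chi|}{d\ln|V-c|}\longrightarrow\frac{1-\nu}{2\nu}<1 ,
$$
which contradicts differentiability. So $w$ vanishes on both sides of $\xi_2$, and likewise on both sides of $\xi_1$. It follows that $w\equiv0$, $\dot V\equiv\nu$, $A=0$ and $H=U$. Thus *the only global solution with $\alpha=\alpha_F$ is the flat Friedmann solution*.

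### D. $\alpha<\alpha_F$

Now $P(0)<0$, so Eq. (4.11) requires both roots to be negative. Write
$$
y_+=-k\mu,\qquad V=cv,\qquad w=-c\mu\omega,\qquad s=v\omega .
$$
Then
$$
\frac1\beta=\frac{1-k\mu-\nu k\mu(1+\mu)}{(1-k\mu)^2},\qquad \frac P\beta=-k^2\mu(1-s)\,g(s), \tag{4.12}
$$
where $g$ is affine and decreasing, with
$$
g(0)=\frac{1-\nu-(k+\nu)\mu}{(1-k\mu)^2},\qquad g_1\equiv g(1)=1-\nu-\frac{2\nu(1+k)\mu}{1-k\mu}.
$$
Because $y_+$ is the larger root, $g_1\ge0$. This means
$$
0<\mu\le\mu_0\equiv\frac{1-3k}{1+5k}, \tag{4.13}
$$
and in particular $k<1/3$. Since $d\beta^{-1}/d\mu=kg_1/(1-k\mu)^2$, the exponent $\alpha$ decreases strictly with $\mu$. It runs from $\alpha_F$ at $\mu=0$ to the left side of Eq. (1.2) at $\mu=\mu_0$.

After a constant rescaling of $\tau$, Eq. (4.5) becomes
$$
\frac{dv}{d\tau}=\nu(1-v^2)(1+\mu s)^2+\mu(v^2-k)(1-s)g,\qquad \frac{d\omega}{d\tau}=(1-k\mu^2\omega^2)(1-s)g . \tag{4.14}
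$$
In the square $0\le v,\omega\le1$ with the corner $(1,1)$ removed, the orbits satisfy
$$
\frac{dv}{d\omega}=F_\mu\equiv\frac{1}{1-k\mu^2\omega^2}\left[\frac{1-v^2}{1-s}\,\frac{\nu(1+\mu s)^2}{g(s)}+\mu(v^2-k)\right]. \tag{4.15}
$$

*The function $F_\mu$ is positive and strictly increasing in $\mu$.* Indeed,
$$
\partial_\mu g(0)=-\frac{\nu-k+2k\nu+k(k+\nu)\mu}{(1-k\mu)^3},\qquad \partial_\mu g_1=-\frac{2\nu(1+k)}{(1-k\mu)^2}.
$$
So $\partial_\mu g<-1/3$ and $0<g<2/3$ for $0\le s<1$. The $\mu$-derivative of the bracket in Eq. (4.15) is therefore at least $\frac34\nu(1-v^2)+v^2-k$, which is positive because $\frac34\nu>k$. At $\mu=0$ the bracket is nonnegative.

For $\mu<\mu_0$, the Jacobian of Eq. (4.14) at $(1,1)$ is
$$
-\begin{pmatrix}2\nu(1+\mu)^2+\mu(1-k)g_1&\mu(1-k)g_1\\ (1-k\mu^2)g_1&(1-k\mu^2)g_1\end{pmatrix}.
$$
This is minus a matrix with positive entries and positive determinant. Hence the corner is a stable node with distinct eigenvalues. The strong eigenvector has components of the same sign, and the weak one has components of opposite signs. Exactly one orbit tends to the node from inside the square, namely one half of the strong stable manifold. Its slope $\zeta=dv/d\omega>0$ at the node solves
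$$
1-k\mu^2=\frac{2\nu(1+\mu)^2}{(1+\zeta)g_1}+\frac{\mu(1-k)}{\zeta}, \tag{4.16}
$$
so $\zeta$ increases strictly with $\mu$.

Let $v_\mu(\omega)$ be the orbit through the origin. By comparison, it increases strictly with $\mu$ for $\omega>0$. We say that $\mu$

- *undershoots* if this orbit reaches $v=1$ with $\omega<1$;
- *overshoots* if it reaches $\omega=1$ with $v<1$;
- is *critical* if it tends to the corner.

The first two conditions are open.

**Lemma 2.** *If $\mu$ does not undershoot, every smaller value overshoots.*

*Proof.* By comparison, no smaller value undershoots. If one were critical, all intermediate values would be critical too. Take two of them, $\mu'<\mu''<\mu_0$. Then $\zeta(\mu')<\zeta(\mu'')$ gives $v_{\mu'}>v_{\mu''}$ near the corner, which contradicts the comparison. ∎

**Lemma 3.** *If $\mu$ undershoots, there is no global solution. If $\mu<\mu_0$ is critical, a global solution must pass through the origin.*

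*Proof.* By Eq. (3.5) and $F_\mu>0$, $V$ has exactly one zero in $(\xi_1,\xi_2)$. After a reflection, $\omega\le0$ there. Since $y(\xi_2)$ is a root of $P$, we have $\omega(\xi_2)\ge1$. The solution therefore enters the square through its lower side and keeps $v<1$ while $\omega<1$. It satisfies $v\ge v_\mu(\omega)$, so $\mu$ does not undershoot. If $\mu$ is critical, the solution tends to the node from inside the square and so coincides with $v_\mu$. ∎

**Case (a): $1/9\le k<1/3$.** On the diagonal $v=\omega$ we have $F_\mu>F_0=\nu/(1-\nu)\ge1$. Hence $v_\mu(\omega)>\omega$, and no $\mu$ overshoots. By Lemma 2, every $\mu$ undershoots. Together with Lemma 3, Eq. (4.13) and Sec. IV C, this proves Theorem 1(ii).

**Case (b): $0<k<1/9$.** Now $F_0<1$ on the diagonal, so small values of $\mu$ do not undershoot. Along the diagonal $F_\mu$ increases with $s$. It exceeds $1$ at the origin exactly when
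$$
9k-1+(1-k)(1+3k)\mu+k(1+7k)\mu^2>0 . \tag{4.17}
$$
At $\mu_0$ the left side equals $4k(1+k)(1+3k)(1+9k)/(1+5k)^2>0$. So values near $\mu_0$ do not overshoot.

By Lemma 2, small $\mu$ overshoot and $\mu_0$ undershoots. By openness and Lemma 2, *there is exactly one critical value $\mu_*\in(0,\mu_0)$; smaller values overshoot and larger values undershoot*. Let $\alpha_*$ be its exponent. It obeys Eq. (1.2), and no global solution has $\alpha<\alpha_*$.

It remains to construct solutions for $\mu\le\mu_*$. We start at the origin, set $\xi=0$ there, and extend to $\xi<0$ by reflection. Near the node, $d\xi/d\tau$ is $1-v$ times a positive analytic function, and both eigenvectors are transverse to $v=1$. The node is therefore reached at finite $\xi$. Two orbits that arrive from opposite sides along the same eigendirection join into a $C^1$ solution with $\dot V>0$.

For $\mu=\mu_*$, the only $C^1$ continuation is the other half of the strong stable manifold, on which $v>1$ and $s>1$. This manifold is an analytic curve, and $dv/d\tau$ has a simple zero on it at $v=1$. Hence $dv/d\xi$ is an analytic function of $v$, and the solution is analytic across the sonic point.

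For $\mu<\mu_*$, consider the line $w=-\mu_0V$, $0\le V\le c$. On it Eq. (4.5) gives
$$
\frac{d}{d\tau}(w+\mu_0V)=(1+k\mu_0)(k-\mu_0V^2)\frac P\beta+\nu\mu_0(k-V^2)(k-y)^2 .
$$
At $\mu=\mu_0$ the line is the diagonal, and this expression is nonnegative by Eq. (4.17). Since $P/\beta$ increases strictly with $\beta$, the expression is positive for $\mu<\mu_0$. For the same reason, and by concavity, $P>0$ on $[-k\mu_0,y_+)$.

The triangle $v\le1$, $1\le\omega\le\mu_0v/\mu$ is therefore forward invariant, and the overshooting orbit enters it. Its only equilibrium is the node, which lies on its boundary. By the Poincaré–Bendixson theorem the orbit tends to the node, necessarily along the weak direction.

Near the node, the quadrant $v>1$, $\omega<1$ is also forward invariant. So for small $\epsilon>0$, the orbit through $(1+\epsilon,1)$ tends to the node along the opposite weak direction. We join these two orbits.

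In both cases the solution reaches a point with $V>c$ and $y_-<y<y_+$.

## V. Physical and Geometrical Properties of the Solutions

### A. The supersonic region

We continue from the point just obtained. Negative roots of $P$ are crossed only downwards, so $y<y_+$ from now on. Hence $E<E(y_+)<0$ and $G>G(y_+)>0$.

Comparison with $\beta=1$ gives $y_->-k(1-\nu)/(k+\nu)>-2k$. Thus $w>-2c>-2/3$ while $y\ge y_-$. Once $y<y_-$, $w$ increases. So $-2/3<w<0$ throughout.

Next, $\dot V$ stays positive. By Eq. (4.5), it has the sign of
$$
\nu(V^2-k)+(V^2-k^2)\frac{P}{\beta(k-y)^2}, \tag{5.1}
$$
which is positive initially. At a first zero we would have $y<y_-$ and $\dot\chi=G/(1-k)>0$, so $\dot y>0$. But $P/(k-y)^2$ is a concave quadratic in $1/(k-y)$, so it has positive derivative for $y<y_-$. Expression (5.1) would then be increasing at its first zero, which is impossible.

From Eq. (4.7),
$$
\frac{d\ln(1+y)}{d\ln V}=\frac{xE-P}{(1+y)[xG+(1-k)Q]} . \tag{5.2}
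$$
Since $E<0$, the denominator is at least $\beta\nu(V^2-1)$. The right side is therefore bounded for $V\ge5/4$, while $y>-5/6$ for $V\le5/4$. So $y$ cannot reach $-1$ at finite $V$.

If $V$ were bounded, the solution would exist for all larger $\xi$. This is impossible, because $V+(1-k)\chi$ grows at the rate $G>G(y_+)$. Hence $V\to\infty$, and *the solutions constructed for $\alpha_*\le\alpha<\alpha_F$ are global*. All their tori are trapped, so they contain no apparent horizon.

### B. The singularity

For large $V$, the right side of Eq. (5.2) is $E/[(1+y)G]+O(V^{-2})$, which is negative and bounded away from zero. So $1+y$ decays like a power of $V$, and the right side equals $-1/\nu+O(V^{-\epsilon})$ for some $\epsilon>0$. Writing $\sim$ when the ratio tends to a positive constant, we get
$$
1+y\sim V^{-1/\nu},\qquad \dot V\sim V^{1/\nu}.
$$
As $\nu<1$, $V$ diverges at a finite value $\xi_\infty$. Equation (4.1), together with $S'/S=wY$ and $n\ln(MR^3)=W\rho/M$, gives
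$$
S\sim V^{-2/(1+3k)},\qquad t^2M\sim S^{-3},\qquad \Phi\sim S^{-3(1+k)/2},\qquad N\sim S^{3k/2}. \tag{5.3}
$$
Equation (4.2) gives $H/U\to-1/2$.

Now take $\alpha=\alpha_*$, for which $V'>0$ everywhere. Every flow line with $\xi\ne0$ reaches $\xi=\pm\xi_\infty$ at some $t>0$. Both families of light rays end at each point of this boundary, so it is spacelike. The density diverges there, but $\rho/M\to0$. By Eq. (5.3), the three scale factors have the Kasner exponents $(-\frac13,\frac23,\frac23)$ in proper time. Singularities of this type were constructed by Anguige [12].

The central torus $\xi=0$ behaves differently. If $t_p$ is the proper time remaining before the singularity, then
$$
\rho=\frac{\alpha_*(2-3\alpha_*)}{k\,t_p^2},\qquad \frac HU=\frac3\beta-2>1 .
$$
There the collapse stays anisotropic, and the density stays comparable to $M$.

Finally, $R$ is a time function and $S$ decreases with $|\xi|$. Towards the future, an inextendible causal curve has $t\to0$ or $S\to0$, so $R\to0$. Towards the past it stays in a compact range of $\xi$, and $R\to\infty$. The level sets of $R$ are therefore Cauchy surfaces. Their line element in the $\xi$ direction is
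$$
\frac{tN\sqrt{1-w^2}}{1+y}\,d\xi\sim S^{3k/2-1/\alpha}\,dV .
$$
Its integral diverges, so they are complete. This finishes the proof of Theorem 1.

## VI. Asymptotics with a Cosmological Constant

We construct a formal solution and then correct it, as in Fuchsian analysis [13]. The linearized operator is split into a dissipative part and a compact part, as in [14].

Let the functions in Eq. (3.2) depend also on $T=\ln t$. Choose the gauge
$$
\Phi=e^{(1+k)\phi},\qquad N=e^{-k\phi},\qquad V(T,0)=0 .
$$
The self-similar solution takes this form after a rescaling of $t$, and ${\cal E}_1=0$ holds identically. Put $m=t\sqrt M$, $Y=Nm\cosh\chi$, $\varepsilon=\Lambda e^{2T}$ and $D=\partial_T-V\partial_\xi$. The commutator gives $h=1-kD\phi-\partial_\xi V$. Then ${\cal E}_0=0$, Eq. (2.7) and the first of Eqs. (2.6) are equivalent to
$$
D\phi+\partial_\xi\chi=\frac2{1+k}-\frac Y2\Big(3+\frac{\Phi+\varepsilon}{m^2}\Big),\qquad
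D\chi+k\,\partial_\xi\phi=\frac{wY}2\Big(1+\frac{k\Phi-\varepsilon}{m^2}\Big), \tag{6.1}
$$
$$
\partial_\xi m=\frac N2(\varepsilon+\Phi-3m^2)\sinh\chi,\qquad
\partial_\xi[V+(1-k)\chi]=\kappa+\frac Y2\Big[1+3k-(1-k)\frac{\Phi+\varepsilon}{m^2}\Big]. \tag{6.2}
$$
By Eq. (2.8), it suffices to impose $\Delta=0$ at $\xi=0$. For $m_0=m(T,0)$ this reads
$$
\frac{dm_0}{dT}=m_0+\frac N2(\varepsilon-k\Phi-3m_0^2)\cosh\chi\,\Big|_{\xi=0}. \tag{6.3}
$$

Take $f=(\chi+c\phi,\ \chi-c\phi,\ m_0)$ as the unknown, and obtain $m$ and $V$ by integrating Eq. (6.2) from $\xi=0$. Equations (6.1) and (6.3) then form an unconstrained system
$$
\partial_Tf={\cal N}(f,\varepsilon),
$$
with principal part ${\rm diag}(V-c,V+c,0)\,\partial_\xi$. The analytic solution is a stationary point $f_*$ at $\varepsilon=0$.

We work on $K'=[-L,L]$, where $L<\xi_\infty$ and $K\subset(-L,L)$. Let ${\cal H}^j=H^j(K')^2\times\mathbb C$, with $\|f\|_j^2=\|\partial_\xi^jf\|_0^2+\|f\|_0^2$ for $j\ge1$. By Secs. IV and V, $\delta_0=\min_{K'}V_*'$ is positive.

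### A. The linearized operator

Write the linearized equation as $\partial_Tf=-{\cal A}f$. For $j\ge2$, ${\cal A}$ is the sum of three terms:

- the transport operator $-{\rm diag}(V_*-c,V_*+c,0)\,\partial_\xi$;
- multiplication by a smooth matrix;
- integrals from $\xi=0$ and values at $\xi=0$, which are bounded from ${\cal H}^{j-1}$ to ${\cal H}^j$.

Both vector fields $(V_*\mp c)\partial_\xi$ point outwards at the ends of $K'$. Hence the transport operator generates a strongly continuous semigroup on ${\cal H}^j$, and so does its bounded perturbation ${\cal A}$.

Differentiating $j$ times produces the term $-jV_*'\,\partial_\xi^jf$, and the boundary terms from integration by parts are nonpositive. After interpolating the lower derivatives, we obtain
$$
{\rm Re}\,\langle{\cal A}f,f\rangle_j\le(C_0-j\delta_0)\|f\|_j^2+C_j\|f\|_0^2 , \tag{6.4}
$$
with $C_0$ independent of $j$.

The last term has the form $\langle{\cal K}_jf,f\rangle_j$ with ${\cal K}_j$ compact. So ${\cal A}-{\cal K}_j$ has no spectrum with real part greater than $C_0-j\delta_0$. By the analytic Fredholm theorem, the resolvent of ${\cal A}$ on ${\cal H}^j$ is meromorphic in that half-plane. The resolvents for different $j$ agree for large real part, and hence wherever both are defined. Since $j$ is arbitrary, $(\sigma+{\cal A})^{-1}$ acts on smooth functions and is meromorphic for all $\sigma\in\mathbb C$.

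### B. The formal solution

For smooth $b$ and integers $i\ge1$, $\ell\ge0$, the function
$$
\ell!\;{\rm Res}_{\sigma=2i}\left[\frac{e^{\sigma T}}{(\sigma-2i)^{\ell+1}}\,(\sigma+{\cal A})^{-1}b\right]
$$
solves $(\partial_T+{\cal A})f=T^\ell e^{2iT}b$. It equals $e^{2iT}$ times a polynomial in $T$ with smooth coefficients. Expanding ${\cal N}$ about $(f_*,0)$, we can therefore solve order by order for a formal series
$$
f_*+\sum_{i\ge1}\Lambda^ie^{2iT}f_i(T,\xi),
$$
with each $f_i$ real, smooth and polynomial in $T$. By Borel's lemma, some smooth $f_a$ has this asymptotic expansion as $T\to-\infty$. Its residual $\partial_Tf_a-{\cal N}(f_a,\varepsilon)$ is $O(e^{iT})$ in ${\cal H}^j$ for all $i$ and $j$.

### C. The exact solution

Let $\vartheta(\xi)$ be a smooth cutoff equal to $1$ near $K$ and to $0$ near the ends of $K'$. Consider
$$
\partial_Tr=\vartheta\left[{\cal N}(f_a+r,\varepsilon)-\partial_Tf_a\right],\qquad r(T_1)=0 ,
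$$
with no cutoff in the scalar component. This is a diagonal quasilinear hyperbolic system that needs no boundary conditions. Near $f_*$, the functions $m$ and $V$ depend on $f$ without loss of derivatives. The usual iteration therefore gives local solutions. As long as $\|r\|_2$ and $\varepsilon$ are small, the Moser estimates give
$$
\frac{d}{dT}\|r\|_j\le C_j\|r\|_j+C_{ij}e^{iT}\qquad (j\ge2,\ i\ge1),
$$
with constants independent of $T_1$.

Taking $i>C_j$ yields $\|r\|_j\le C_{ij}'e^{iT}$. The case $j=2$ keeps $\|r\|_2$ small up to a time $T_0$ independent of $T_1$. Letting $T_1\to-\infty$ along a subsequence, we obtain a smooth solution on $(-\infty,T_0)$ with the same bounds.

The values of ${\cal N}$ on $K$ depend only on $f$ restricted to $K$. So $f_a+r$ solves Eqs. (6.1)–(6.3) there, and it equals $f_*+O(t^{2-\delta})$. By Eq. (2.3), the form $Ue^0+We^1$ is closed, which defines $\ln R$. At $\xi=0$ we have $\partial_T\ln R=\alpha_*+O(t^{2-\delta})$, and everywhere $\partial_\xi\ln R=wY$. With a suitable constant of integration, $t^{-\alpha_*}R=S_*+O(t^{2-\delta})$. This proves Theorem 2.

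## VII. Conclusions

We have found all pairs $(k,\alpha)$ with $0<k<1$ for which a toroidally symmetric fluid admits a globally regular self-similar collapse. Solutions of the first kind never qualify. Apart from the Friedmann solution, such a collapse exists exactly when $k<1/9$ and $\alpha_*(k)\le\alpha<\alpha_F$. The exponent $\alpha_*$ is the unique solution of a nonlinear eigenvalue problem. The corresponding analytic spacetime is the limit of exact solutions for every $\Lambda$.

The threshold can be seen in the linearization of Eq. (4.3) about the Friedmann solution,
$$
\nu(k-V^2)\frac{dw}{dV}=(\nu-1)Vw+\beta-1 .
$$
This has a nonzero solution $w\propto V$ exactly when $\nu=1/2$, that is, when $k=1/9$.

We have not treated shocks or jumps in the density gradient, and we make no claim about stability. The proofs do not use the periodicity of $\theta$ and $\varphi$, so the results also hold in plane symmetry.
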